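\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title[Unirational manifolds are algebraically Oka-1]
{Unirational manifolds are algebraically Oka-1:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and L\'arusson that
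every smooth projective birational model of an algebraically elliptic
projective manifold has the algebraic Oka-1 property. The proof applies to
any unirational projective manifold $X$. After a small perturbation and a
change of its domain, a holomorphic curve in $X$ lifts along its boundary to
the affine space which parametrises $X$. Runge's theorem and the open mapping
theorem then close it up to an algebraic curve in a single step. We use
neither the Oka principle, nor factorisation of birational maps, nor the
deformation theory of rational curves.
\end{abstract}

\maketitle

%
%
\section{Introduction}\label{sec:intro}

The algebraic Oka-1 property asks that holomorphic curves in an algebraic
manifold be approximable, with interpolation, by algebraic ones.
Forstneri\v c and L\'arusson defined it in \cite[Definition 1.5]{FL} as a
counterpart of the Oka-1 property of Alarc\'on and Forstneri\v c \cite{AF}.

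\begin{definition}\label{def:aOka1}
Let $X$ be a complex algebraic manifold with a distance function $\dist_X$
inducing its topology. We call $X$ {\em algebraically Oka-1}, or
{\em aOka-1}, if the following holds. Let $R$ be a smooth affine curve,
$K\subset R$ a Runge compact set, and $A\subset K$ a finite set. Let
$f:R\to X$ be continuous on $R$ and holomorphic near $K$. Then, for all
$\epsilon>0$ and $k\in\N$, the homotopy class of $f$ contains a morphism
$F:R\to X$ such that
\begin{enumerate}
\item $\dist_X(F,f)<\epsilon$ on $K$, and
\item $F$ and $f$ have the same $k$-jet at each point of $A$.
\end{enumerate}
\end{definition}

This can be checked componentwise, so we take algebraic manifolds and compact
Riemann surfaces to be connected. Their open or compact subsets may be
disconnected.

An algebraic manifold $Y$ is {\em algebraically elliptic} in the sense of
Gromov \cite{Gromov} if there are an algebraic vector bundle $W\to Y$ and a
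morphism $s:W\to Y$ such that, for every $y\in Y$, the restriction of $s$ to
the fibre $W_y$ sends $0$ to $y$ and is a submersion at $0$. Our purpose is
to give a short proof of the main theorem of \cite{FL} on the aOka-1 property.

\begin{theorem}[Theorem 1.6 in \cite{FL}]\label{th:main}
Let $X$ and $Y$ be birationally equivalent projective manifolds. If $Y$ is
algebraically elliptic, then $X$ is aOka-1.
\end{theorem}

Let us review the known proofs and some related results.

\begin{enumerate}[\rm (a)]
\item The proof in \cite{FL} first treats $Y$, using Gromov's Oka principle,
a multi-parameter form of the algebraic homotopy approximation theorem of
\cite{F06}, and a degree argument for the jets. It then passes to $X$ by the
weak factorisation theorem \cite{AKMW}.
\item Kusakabe and Miyazaki \cite{KM} approximate maps from Stein spaces to
$Y$ by meromorphic maps. Their proof also relies on the Oka principle.
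\item Benoist and Wittenberg proved that the closely related tight
approximation property is a birational invariant \cite{BW21}, and that it
holds for rationally simply connected varieties \cite{BW25}.
\item Du, Guo, and Xie \cite{DGX} proved the more general theorem that all
rationally connected projective manifolds are aOka-1; see also Wu \cite{Wu}.
Building on work of Gournay \cite{Gournay}, they construct families of
rational curves with prescribed first jets, graft them onto a smooth map
along a fine packing of discs, and correct the result by solving a nonlinear
$\bar\partial$-equation with estimates that are uniform in the packing.
\end{enumerate}

Our proof uses only one fibre of $W$. Recall that a projective manifold $X$
of dimension $n$ is {\em unirational} if there is a dominant rational map
$\Phi:\C^n\dashrightarrow X$. By a theorem of Serre \cite{Serre}, which is
also used in \cite{FL}, every unirational projective manifold is simply
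connected. Theorem \ref{th:main} follows at once from the next result, which
also contains the Runge theorem in \cite[Corollary 1.8]{FL}.

\begin{theorem}\label{th:Runge}
Let $X$ be a unirational projective manifold, $\Sigma$ a compact Riemann
surface, $K\subset\Sigma$ a compact set, and $A\subset K$ a finite set.
Let $f$ be a holomorphic map from a neighbourhood of $K$ to $X$. For all
$\epsilon>0$ and $k\in\N$ there is a morphism $F:\Sigma\to X$ satisfying
conditions {\rm (1)} and {\rm (2)} in Definition \ref{def:aOka1}.
\end{theorem}

The unirational case was left open in \cite[Remark 1.10]{FL} and is now
covered by \cite{DGX}, so our contribution is the proof. It has two steps.
In Section \ref{sec:lifting} we arrange that $f$ is defined on a compact
neighbourhood $D$ of $K$ and lifts through $\Phi$ near the boundary $bD$.
The obstruction lies in a finite monodromy group, and we remove it by
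attaching finitely many discs. In Section \ref{sec:gluing} we perturb $f$ on
$D$ so that the lifting extends meromorphically to $\Sigma\setminus D$.
Composing this extension with $\Phi$ gives the rest of the map $F$. Apart
from Serre's theorem we need only textbook results, which are recalled where
they are used. The only approximation theorem among them concerns
scalar functions.

Several of the ideas have precedents. The closest is the proof by Alarc\'on
and Forstneri\v c that densely dominable manifolds are Oka-1
\cite[Theorem 2.2]{AF}, in which small pieces of a curve are lifted to a
Euclidean space, approximated there, and glued back. That induction produces
holomorphic maps of open Riemann surfaces, which need not be algebraic.
Gluing by an implicit function theorem in Banach spaces is standard in Oka
theory \cite[Sect.\ 5.9]{F17}, and a similar use of rational coordinates is
made in field patching \cite{HHK}. Twisting a bundle to kill its first
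cohomology is also standard and occurs in \cite{DGX}. Cancelling monodromy by
extra branch points is familiar from the theory of branched coverings, and
Lemma \ref{lem:Omega} is a form of Jouanolou's device \cite{Jouanolou}.
What appears to be new is that the whole boundary can be lifted at once,
so that one gluing on the compact surface suffices.

%
%
\section{Boundary curves can be made liftable}\label{sec:lifting}

We fix a compact Riemann surface $\Sigma$, a unirational projective manifold
$X\subset\P^N$ of dimension $n$, and a dominant rational map
\[
	\Phi=[P_0:\cdots:P_N]:\C^n\dashrightarrow X,
\]
where the $P_j$ are polynomials. A dominant morphism between complex varieties
of equal dimension is finite and \'etale over a dense Zariski open set.
Hence, there are a closed algebraic subset $Z\subsetneq X$ and a Zariski open
set $V\subset\C^n$, on which the $P_j$ have no common zero, such that
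\begin{equation}\label{eq:cover}
	\Phi:V\longrightarrow X\setminus Z
\end{equation}
is a finite unbranched holomorphic covering.

Let $D\subsetneq\Sigma$ be a nonempty smoothly bounded compact domain, not
necessarily connected. We say that a holomorphic map $g$ from a neighbourhood
of $D$ to $X$ {\em lifts along $bD$} if, on a neighbourhood of $bD$, we have
$g=\Phi\circ\xi$ for a holomorphic map $\xi$ with values in $V$.
This section is devoted to the following result.

\begin{proposition}\label{prop:lifting}
Let $U\subsetneq\Sigma$ be open, $K\subset U$ nonempty and compact,
$A\subset K$ finite, and $f:U\to X$ holomorphic. For all $\epsilon>0$ and
$k\in\N$ there are a smoothly bounded compact domain $D\subset U$ with
$K\subset\mathring D$ and a holomorphic map $g$ from a neighbourhood of $D$
to $X$ such that $\dist_X(g,f)<\epsilon$ on $K$, the $k$-jets of $g$ and $f$
agree on $A$, and $g$ lifts along $bD$.
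\end{proposition}

The idea is visible for $X=\P^1$ and $\Phi(w)=w^2$. A boundary curve in
$\C^*$ lifts precisely when its winding number is even. If it is odd, we join
to the domain, by a thin band, a disc on which the map has one simple zero.

We shall use two standard facts about a proper open subset $U$ of $\Sigma$.
Every effective divisor on $U$ is the divisor of a holomorphic function
(Weierstrass's theorem), and every short exact sequence of holomorphic vector
bundles on $U$ splits (Cartan's Theorem B). We also need the theorem of Runge
and Mergelyan, extended to Riemann surfaces by Behnke and Stein \cite{BS} and
Bishop \cite{Bishop}; see the survey \cite{FFW}.

\begin{theorem}[Runge--Mergelyan]\label{th:Mergelyan}
Let $S\subsetneq\Sigma$ be a compact set whose complement has finitely many
components. Every continuous function on $S$ which is holomorphic in
$\mathring S$ is a uniform limit on $S$ of meromorphic functions on $\Sigma$
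without poles on $S$.
\end{theorem}

The next lemma lets us handle maps to $X$ as vector-valued functions.

\begin{lemma}\label{lem:Omega}
There are a simply connected domain $\Omega$ in some $\C^m$ and a holomorphic
submersion $\rho:\Omega\to X$ such that every holomorphic map $f:U\to X$ from
an open set $U\subsetneq\Sigma$ is of the form $f=\rho\circ h$ with
$h:U\to\Omega$ holomorphic.
\end{lemma}

\begin{proof}
The linear projections of rank one of $\C^{N+1}$ form a closed complex
submanifold of the space $\C^m$ of matrices, $m=(N+1)^2$. Sending a projection
to its image makes this manifold a holomorphic fibre bundle over $\P^N$ with
fibre $\C^N$. Let $\pi:M\to X$ be its restriction to $X$. Then $M$ is a closed
complex submanifold of $\C^m$, and it is simply connected because $X$ is.
By the theorem of Docquier and Grauert \cite{DG}, every closed complex
submanifold of $\C^m$ is a holomorphic retract of a neighbourhood. Let $\tau$
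be such a retraction onto $M$. Choose a smooth tubular neighbourhood $\Omega$
of $M$ on which $\tau$ is defined and submersive, and set $\rho=\pi\circ\tau$.

A holomorphic map $f:U\to X$ determines a line subbundle of $U\times\C^{N+1}$.
Projecting onto it along a holomorphic complement gives the required map
$h:U\to M\subset\Omega$.
\end{proof}

The set $Z'=\rho^{-1}(Z)$ is a proper closed analytic subset of $\Omega$.
Put $\Omega^*=\Omega\setminus Z'$. A loop $\gamma$ in $\Omega^*$ has
{\em trivial monodromy} if all liftings of $\rho\circ\gamma$ to the covering
\eqref{eq:cover} are closed. This depends only on the free homotopy class of
$\gamma$ in $\Omega^*$.

Let $\D$ be the open unit disc. A {\em lasso} at a point $w\in\Omega^*$ is
given by a holomorphic map $\phi:\overline\D\to\Omega$ with
$\phi(b\D)\subset\Omega^*$ and a path $\lambda$ in $\Omega^*$ from $w$ to
$\phi(1)$. We identify it with the loop which follows $\lambda$, runs once
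along $\phi|_{b\D}$ in the positive direction, and returns along $\lambda$.

\begin{lemma}\label{lem:lasso}
For every loop $\gamma$ in $\Omega^*$ based at $w$ there are lassos
$\mu_1,\ldots,\mu_l$ at $w$ such that $\gamma\mu_1\cdots\mu_l$ has trivial
monodromy.
\end{lemma}

\begin{proof}
Since $\Omega$ is simply connected, a smooth loop in $\Omega^*$ bounds a
smooth disc in $\Omega$. In general position, this disc meets $Z'$
transversely in finitely many points, at each of which $Z'$ is a smooth
hypersurface. The loop is therefore homotopic in $\Omega^*$ to a product of
conjugates of small loops around these points. Up to orientation, each small
loop is homotopic in $\Omega^*$ to the boundary of a holomorphic disc
transverse to $Z'$. Thus, lassos generate $\pi_1(\Omega^*,w)$.

The classes with trivial monodromy form the kernel of the action of
$\pi_1(\Omega^*,w)$ on a fibre of \eqref{eq:cover}, so the quotient by them is
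a finite group. In a finite group, the inverse of an element is one of its
positive powers. Hence, the image of $\gamma^{-1}$ in the quotient is
represented by a product of lassos.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lifting}]
Write $f=\rho\circ h$ as in Lemma \ref{lem:Omega}. Choose a smoothly bounded
compact domain $D_0\subset U$ with $K\subset\mathring D_0$, and a function
$\chi\in\Oscr(U)$ with zeros of order $k+1$ at the points of $A$ and no other
zeros. We shall change $h$ only by adding multiples of $\chi$, which preserves
its $k$-jets on $A$.

The set $\{(w-h(p))/\chi(p): w\in Z',\ p\in bD_0\}$ has measure zero in
$\C^m$, since $Z'\times bD_0$ is a countable union of manifolds of real
dimension at most $2m-1$. Replacing $h$ by $h+\chi v$ for a small vector $v$
outside this set, we may assume that $h:U\to\C^m$ satisfies
$h(D_0)\subset\Omega$ and $h(bD_0)\subset\Omega^*$.

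Let $\Gamma$ be a component of $bD_0$ with its boundary orientation, and pick
$p\in\Gamma$. Apply Lemma \ref{lem:lasso} to the loop $\gamma=h|_\Gamma$,
based at $h(p)$, to obtain lassos $\mu_j$ with discs $\phi_j$ and paths
$\lambda_j$ $(j=1,\ldots,l)$. In a small coordinate neighbourhood of $p$ in
$U$, choose disjoint closed round discs $\Delta_1,\ldots,\Delta_l$ outside
$D_0$. Join $p$ to $b\Delta_j$ by a smooth arc $I_j$. Apart from their
endpoints, the arcs are to avoid $D_0$, the discs, and one another.
Consider the circuit which runs once around $\Gamma$ and then, for
$j=1,\ldots,l$ in turn, goes out along $I_j$, positively around $b\Delta_j$,
and back to $p$. We number the arcs so that this is the route followed by the
corresponding boundary curve of a thin neighbourhood of
$D_0\cup\bigcup_j(I_j\cup\Delta_j)$.

Do this for every $\Gamma$, using disjoint coordinate neighbourhoods, and let
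$S\subset U$ be the union of $D_0$ with all the arcs and discs. Define
$h_1:S\to\Omega$ to be $h$ on $D_0$, $\lambda_j$ on $I_j$, and $\phi_j$ on
$\Delta_j$. Here, $\Delta_j$ is identified conformally with $\overline\D$ so
that the endpoint of $I_j$ corresponds to $1$. The map $h_1$ is continuous
on $S$ and holomorphic in $\mathring S$, and $h_1(bS)\subset\Omega^*$.
It takes each circuit to the corresponding loop $\gamma\mu_1\cdots\mu_l$,
which has trivial monodromy.

The map $(h_1-h)/\chi$, understood to be zero on $D_0$, is also continuous on
$S$ and holomorphic in $\mathring S$. By Theorem \ref{th:Mergelyan}, we can
approximate it uniformly on $S$ by a $\C^m$-valued map $u$ which is
holomorphic near $S$. Then $h_2=h+\chi u$ approximates $h_1$ on $S$. If the
approximation is close enough, then $h_2(S)\subset\Omega$ and the linear
homotopy from $h_1|_{bS}$ to $h_2|_{bS}$ stays in $\Omega^*$.

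Let $D\subset U$ be a smoothly bounded regular neighbourhood of $S$, so thin
that $h_2$ is holomorphic near $D$ and
$h_2(D\setminus\mathring S)\subset\Omega^*$. Each component of $bD$ is
homotopic in $D\setminus\mathring S$ to one of the circuits, so its image
under $h_2$ has trivial monodromy. It follows that $g=\rho\circ h_2$ lifts to
the covering \eqref{eq:cover} on an annulus around each component of $bD$.
The lifting is holomorphic since \eqref{eq:cover} is locally biholomorphic.
By construction, $g$ has the same $k$-jets as $f$ on $A$ and is as close to
$f$ on $K$ as we wish.
\end{proof}

%
%
\section{Unirational projective manifolds are aOka-1}\label{sec:gluing}

Keeping the notation of Section \ref{sec:lifting}, we now show that a curve
which lifts along its boundary can be closed up.

\begin{proposition}\label{prop:gluing}
Let $D\subsetneq\Sigma$ be a nonempty smoothly bounded compact domain,
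$A\subset\mathring D$ a finite set, and $k\in\N$. Let $g$ be a holomorphic map
from a neighbourhood of $D$ to $X$ which lifts along $bD$. Then $g$ is a
uniform limit on $D$ of holomorphic maps $\Sigma\to X$ having the same
$k$-jets as $g$ on $A$.
\end{proposition}

The tool is the following nonlinear form of the open mapping theorem.

\begin{theorem}[Graves \cite{Graves}]\label{th:Graves}
Let $\Theta$ be a $\Cscr^1$ map from a neighbourhood of $0$ in a Banach space
to a Banach space. If its differential at $0$ is surjective, then the image
of every neighbourhood of $0$ is a neighbourhood of $\Theta(0)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
Choose open two-sided collars $C\Subset C'$ of $bD$, with $\overline C$ a
finite disjoint union of closed annuli. We take them so thin that
$C'\cap A=\varnothing$, the map $g$ is holomorphic on $D\cup C'\ne\Sigma$,
and $g=\Phi\circ\xi$ on $C'$ for a holomorphic map $\xi:C'\to V$.
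The open sets
\[
	U_0=D\cup C,\qquad U_1=(\Sigma\setminus D)\cup C
\]
cover $\Sigma$, and $U_0\cap U_1=C$.

We begin with the linear problem. Let $E\to\Sigma$ be the holomorphic vector
bundle obtained by gluing $g^*TX$ over $D\cup C'$ to the trivial bundle with
fibre $\C^n$ over $(\Sigma\setminus D)\cup C'$ by the isomorphisms
\begin{equation}\label{eq:transition}
	(d\Phi_{\xi(z)})^{-1}:T_{g(z)}X\longrightarrow\C^n,\qquad z\in C'.
\end{equation}
Pick a point $q\in\Sigma\setminus(D\cup C')$ and set
\[
	E'=E\otimes\Oscr_\Sigma\Bigl(\nu q-(k+1)\sum_{a\in A}a\Bigr).
\]
Since $\Oscr_\Sigma(q)$ is ample, Serre's vanishing theorem gives
$H^1(\Sigma,E')=0$ for all large $\nu\in\N$. Fix such a $\nu$ and a Hermitian
metric on $E'$. For an open set $O\subset\Sigma$, let $H^\infty(O)$ be the
Banach space of bounded holomorphic sections of $E'$ over $O$. Viewing them as
meromorphic sections of $E$, we have the following descriptions.
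\begin{enumerate}[\rm (i)]
\item An element of $H^\infty(U_0)$ is a holomorphic section of $g^*TX$ which
vanishes to order at least $k+1$ on $A$. It is uniformly small if its norm
is small.
\item An element of $H^\infty(U_1)$ is an $n$-tuple of meromorphic functions
on $U_1$.
\item $H^\infty(C)$ is the space of bounded holomorphic maps $C\to\C^n$, with
a norm equivalent to the supremum norm.
\end{enumerate}
We claim that the operator
\begin{equation}\label{eq:Cousin}
	H^\infty(U_0)\times H^\infty(U_1)\longrightarrow H^\infty(C),
	\qquad (\alpha,\beta)\longmapsto\alpha|_C-\beta|_C,
\end{equation}
is surjective. Indeed, since $H^1(\Sigma,E')=0$, every $c\in H^\infty(C)$
equals $\alpha-\beta$ for some holomorphic sections $\alpha$ and $\beta$ of
$E'$ over $U_0$ and $U_1$. These are bounded on the compact sets $D$ and
$\Sigma\setminus\mathring D$, respectively. The remaining parts of their
domains are $C\setminus D$ and $C\cap\mathring D$, and there they are bounded
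because $\alpha-\beta=c$.

Next, we parametrise perturbations of $g$ by sections of $g^*TX$. By Lemma
\ref{lem:Omega}, we can write $g=\rho\circ h$ on $D\cup C'$. The surjections
$d\rho_{h(z)}:\C^m\to T_{g(z)}X$ have linear right inverses $\sigma_z$
depending holomorphically on $z\in D\cup C'$. For $z$ near $\overline U_0$ and
small $v\in T_{g(z)}X$, put
\[
	G(z,v)=\rho\bigl(h(z)+\sigma_zv\bigr).
\]
Then $G(z,0)=g(z)$, and $\partial_vG(z,0)$ is the identity. On a small ball
bundle over a neighbourhood of $\overline C$, the map $G$ avoids $Z$. This
ball bundle deformation retracts to its zero section, so on it there is a
unique holomorphic map $\Xi$ with values in $V$ such that
\[
	\Phi\circ\Xi=G,\qquad \Xi(z,0)=\xi(z).
\]
By the chain rule, $\partial_v\Xi(z,0)$ is the gluing map
\eqref{eq:transition}.

For small $\alpha\in H^\infty(U_0)$ and any $\beta\in H^\infty(U_1)$, define
$\Theta(\alpha,\beta)\in H^\infty(C)$ by
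\[
	\Theta(\alpha,\beta)(z)=\Xi(z,\alpha(z))-\beta(z),\qquad z\in C.
\]
The second derivatives of $\Xi$ in $v$ are bounded for $z\in\overline C$ and
small $v$, so $\Theta$ is of class $\Cscr^1$ by Taylor's formula. We have
$\Theta(0,0)=\xi|_C$, and the differential of $\Theta$ at $(0,0)$ is the
surjective operator \eqref{eq:Cousin}.

Let $\delta>0$ be small. By Theorem \ref{th:Graves}, the values
$\Theta(\alpha,\beta)$ with $\|\alpha\|<\delta$ fill a neighbourhood of
$\xi|_C$ in $H^\infty(C)$. By Theorem \ref{th:Mergelyan}, applied on
$\overline C$, this neighbourhood contains the restriction of an $n$-tuple $r$
of meromorphic functions on $\Sigma$. Hence, there are $\alpha$ and $\beta$
with $\|\alpha\|<\delta$ and
\begin{equation}\label{eq:match}
	\Xi(z,\alpha(z))=\beta(z)+r(z),\qquad z\in C.
\end{equation}

The $n$-tuple $\eta=\beta+r$ is meromorphic on $U_1$, and it maps $C$ into $V$
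by \eqref{eq:match}. Every component of $U_1$ meets $C$ because $\Sigma$ is
connected. So there is no component of $U_1$ on which the meromorphic
functions $P_0\circ\eta,\ldots,P_N\circ\eta$ all vanish identically.
After locally clearing poles and common zeros, they define a holomorphic map
$F_1:U_1\to\P^N$. It equals $\Phi\circ\eta$ outside a discrete set, so its
values lie in $X$. Applying $\Phi$ to \eqref{eq:match} shows that $F_1$ agrees
on $C$ with the map
\[
	F_0:U_0\to X,\qquad
	F_0(z)=G(z,\alpha(z))=\rho\bigl(h(z)+\sigma_z\alpha(z)\bigr).
\]
Together, $F_0$ and $F_1$ define a holomorphic map $F:\Sigma\to X$. By (i), it
has the same $k$-jets as $g$ on $A$, and it tends to $g$ uniformly on $D$ as
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Runge}]
By Chow's theorem, every holomorphic map $\Sigma\to X$ is a morphism.
If $K=\Sigma$, take $F=f$, and if $K$ is empty, take $F$ constant. Otherwise,
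restrict $f$ to an open neighbourhood $U\subsetneq\Sigma$ of $K$. Apply
Proposition \ref{prop:lifting} and then Proposition \ref{prop:gluing}, each
with an error less than $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $n=\dim Y$, let $s:W\to Y$ be as in the definition of algebraic
ellipticity, and pick $y\in Y$. The restriction of $s$ to a suitable
$n$-dimensional linear subspace of $W_y$ has invertible differential at $0$,
so it is a dominant morphism $\C^n\to Y$. Composing it with a birational map
$Y\dashrightarrow X$ shows that $X$ is unirational.

Let $R$, $K$, $A$, $f$, $\epsilon$, and $k$ be as in Definition
\ref{def:aOka1}, and let $\Sigma$ be the smooth compactification of $R$.
Theorem \ref{th:Runge} gives a morphism $F:\Sigma\to X$ satisfying (1) and (2).
Since $R$ is homotopy equivalent to a graph and $X$ is simply connected, any
two continuous maps $R\to X$ are homotopic. In particular, $F|_R$ is homotopic
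to $f$.
\end{proof}

\begin{remark}
Only the boundary values of $g$ are required to avoid $Z$. The points $f(a)$,
$a\in A$, and even all of $f(K)$, may lie in $Z$, because approximation and
interpolation are carried out in $X$ itself. This is why the birational map
between $Y$ and $X$ never has to be factored or resolved.
\end{remark}

\end{document}
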